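\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Superalgebras of subexponential growth]{Classification of contragredient Lie superalgebras of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the Lie superalgebra defined by an arbitrary
complex Cartan matrix. Either the matrix belongs to an explicit class, and
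then we compute the order of growth, or the superalgebra contains a free Lie
algebra and grows exponentially, at a rate bounded below by an absolute
constant. Earlier classifications concern polynomial growth only. We also
find an infinite family of polynomial growth which is missing from them.
\end{abstract}

\maketitle

\section{Introduction}

Affine superalgebras stand out among the contragredient Lie superalgebras
$\g(A)$ by their slow growth. Those of finite, that is polynomial, growth were
classified by Kac \cite{K1} when the diagonal of $A$ has no zeros, and by van
de Leur \cite{L} when $A$ is symmetrizable. The general case was treated by
Hoyt and Serganova \cite{HS}, using the work \cite{H1}. Here we drop the
assumption of finite growth, and we impose no condition on $A$.

Put $\gamma(m)=\dim(\g_1\oplus\dots\oplus\g_m)$, with respect to the principal
grading of $\g=\g(A)$. The \emph{core} of $A$ is its largest principal
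submatrix without zero rows. It is found by repeatedly deleting a zero row
together with the corresponding column, and it may be empty. We call an
indecomposable matrix without zero rows \emph{tame} if it is a Cartan matrix
of one of the following:
\begin{enumerate}
\item[(T1)] a symmetrizable finite-dimensional or affine Lie algebra or
superalgebra \cite{K1,L};
\item[(T2)] $q(n)^{(2)}$, or $S(1,2,a)$ with $a\in\C$ (see \cite[\S\S8--9]{HS});
\item[(T3)] $\fd_{r,s}=sl(2)\ltimes(\fl^{\oplus r}\oplus\widehat\fl^{\,\oplus s})$
with $r+s\ge1$, where $\fl=psl(2|2)$, $\widehat\fl$ is its affinization, and
$sl(2)$ acts on every summand by outer derivations.
\end{enumerate}

Our main result is an alternative of Tits type.

\begin{theorem}\label{main}
Let $A$ be any square complex matrix, with any parity function.
\begin{enumerate}
\item[(a)] If every indecomposable component of the core is tame, then
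$\g(A)$ has subexponential growth and contains no free Lie algebra of rank two.
\item[(b)] Otherwise two even positive root vectors of $\g(A)$ generate a free
Lie algebra, and $\g(A)$ has exponential growth.
\end{enumerate}
In particular, for an indecomposable matrix without zero rows, the following
are equivalent: subexponential growth, finite growth, boundedness of
$\dim\g_m$, and tameness.
\end{theorem}

The last sentence replaces finite growth by subexponential growth in
\cite[Theorem~1.1]{HS}. It also corrects that theorem. The list in \cite{HS},
repeated in \cite{H2}, contains $\fd_{1,0}=D(2,1,0)$ and
$\fd_{0,1}=\widehat D(2,1,0)$, but omits $\fd_{r,s}$ for $r+s\ge2$. For
example, the indecomposable matrix
\[
\begin{pmatrix}2&-1&0&0&0\\1&0&0&0&0\\0&-1&2&-1&0\\0&0&0&0&1\\0&0&0&-1&2\end{pmatrix},
\]
with the second and fourth simple roots odd, defines the $31$-dimensional
superalgebra $\fd_{2,0}$. The induction in \cite[\S7]{HS} adds one vertex at a
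time, and misses this matrix because its four-vertex extensions of $D(2,1,0)$
have a zero row. We do not use the results of that section.

When zero rows are present, intermediate growth does occur. Write $f\asymp g$
if $f/g$ stays between two positive constants for large $m$, and write
$\ln^{(q)}$ for the $q$-fold iterated logarithm. We say that $\gamma$ has
\emph{type} $(q,d)$ if
\[
\begin{array}{ll}
\gamma(m)\asymp m^d & (q=0,\ d\ge0),\\[2pt]
\ln\gamma(m)\asymp m^{d/(d+1)} & (q=1,\ d\ge1),\\[2pt]
\ln\gamma(m)\asymp m/(\ln^{(q-1)}m)^{1/d} & (q\ge2,\ d\ge1).
\end{array}
\]
These functions come from the scale of Petrogradsky \cite{P}.

\begin{theorem}\label{types}
In case {\rm(a)} of Theorem~\ref{main}, $\gamma$ has type $(q,d)$ for some
integers $q,d$, which are computed by the recursion of Section~\ref{nonel}.
Every such type occurs for an indecomposable matrix.
\end{theorem}

\begin{theorem}\label{uniform}
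There is a constant $\lambda>1$, independent of the matrix, its size and the
parity function, such that in case {\rm(b)} of Theorem~\ref{main} we have
$\gamma(m)\ge\lambda^m$ for all sufficiently large $m$.
\end{theorem}

Our proof of Theorem~\ref{uniform} uses compactness and gives no numerical
value of $\lambda$. We have not determined the best constant.

For Kac--Moody Lie algebras, exponential growth in indefinite type is well
known, and so is the existence of free subalgebras in the symmetrizable case;
see \cite{K2,M}. The obstruction to finite growth in \cite[Lemma~3.3]{HS}
counts partitions into distinct parts. This gives a lower bound of order
$\exp(c\sqrt m)$, which does not exclude intermediate growth.

As in \cite{HS}, we examine families of root vectors which satisfy the
Chevalley relations. A criterion of Kac shows that certain such pairs generate
free Lie algebras. If no such pair can be reached from $A$, then the core
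satisfies strong numerical conditions. In the regular case we conclude by
Hoyt's classification \cite{H1}, and in the non-regular case we argue directly.
Zero rows are then put back one at a time, which produces a tower of Fock
modules. For Theorem~\ref{uniform} we show that a minimal matrix of
exponential growth either has bounded size or is a directed cycle.

\section{Definitions}

Let $A=(a_{ij})_{i,j\in I}$ be a complex matrix of size $n$, and fix
$p:I\to\Z_2$. The parity function is always regarded as part of the matrix.
Choose a space $\h$ of dimension $n+\operatorname{corank}A$, with linearly
independent $h_i\in\h$ and $\alpha_i\in\h^*$ such that $\alpha_j(h_i)=a_{ij}$.
Consider the Lie superalgebra generated by the abelian algebra $\h$ and
elements $X_i,Y_i$ of parity $p(i)$ and weights $\alpha_i,-\alpha_i$, subject
to $[X_i,Y_j]=\delta_{ij}h_i$. Its quotient by the largest ideal meeting $\h$
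trivially is $\g(A)$. The principal degree of a root vector is the height of
its root. Rescaling rows does not change $\g(A)$, so we normally take
$a_{ii}\in\{0,2\}$.

Let $\n(A)$ be the subalgebra generated by the $X_i$. It equals $F/R$, where
$F$ is the free Lie superalgebra on the $X_i$. Let $F_{\ge2}$ be the span of
brackets of length at least two, and let
$\partial_i=\ad Y_i:F_{\ge2}\to F$. It follows from the definition that
\begin{equation}\label{rad}
R\text{ is the largest subspace of }F_{\ge2}\text{ stable under all }\partial_i.
\end{equation}

The diagram of $A$ has vertex set $I$ and an arrow $i\to j$ whenever
$a_{ij}\ne0$. A non-zero diagonal entry is a loop. For $i\ne j$ we write
$i\leftrightarrow j$ if both arrows are present, and we call $i\to j$
\emph{one-way} if $a_{ji}=0$. Two distinct vertices are \emph{adjacent} if there
is an arrow in at least one direction. A vertex $i$ is \emph{white} if it is
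even and $a_{ii}=2$, and \emph{isotropic} if it is odd and $a_{ii}=0$.
Subdiagrams correspond to principal submatrices.

Following \cite{HS}, a matrix without zero rows is called \emph{elemental}.
The core consists of the vertices from which a directed cycle, possibly a
loop, can be reached. A \emph{generalized Cartan matrix} has no one-way arrows,
has no even vertex with $a_{ii}=0$, and satisfies
$a_{ij}\in2^{p(i)}\Z_{\le0}$ whenever $a_{ii}=2$ and $j\ne i$.

\section{Chevalley systems and free subalgebras}

A \emph{system} in $\g(A)$ is a finite family of pairs
$e_s\in\g_{\beta_s}$, $f_s\in\g_{-\beta_s}$, where the $\beta_s$ are positive
roots and $[e_s,f_t]=\delta_{st}H_s$ with $H_s\ne0$. Its \emph{matrix} is
$B=(b_{st})$, $b_{st}=\beta_t(H_s)$, with the parities of the $e_s$. We
usually list only the $e_s$ or the $\beta_s$. We call $H_s$ the \emph{coroot};
it matters only up to a scalar. Any principal submatrix of $A$ is the matrix
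of a system.

\begin{lemma}\label{quot}
The subalgebra generated by the $e_s$ maps onto $\n(B)$, with $e_s\mapsto X_s$.
\end{lemma}

\begin{proof}
Let $F$ be the free superalgebra attached to $B$, and define
$\varphi:F\to\n(A)$ by $X_s\mapsto e_s$. Suppose that
$x=\sum c_sX_s+x'$ lies in the kernel, where $x'\in F_{\ge2}$. Then
$0=[f_s,\varphi(x)]=\pm c_sH_s+\varphi(\partial_sx')$. The two terms lie in
$\h$ and $\n(A)$, so both vanish. Thus the kernel lies in $F_{\ge2}$ and is
stable under the $\partial_s$. Now apply \eqref{rad}.
\end{proof}

Three rules will be used to construct systems. First, $[e_s,f_t]=0$ if
$\beta_s-\beta_t$ is neither zero nor a root, for instance if it has
coefficients of both signs. Second, for two different members of a system,
the Jacobi identity gives
\begin{equation}\label{coroot}
[[e_s,e_t],[f_s,f_t]]=\pm(b_{ts}H_s+b_{st}H_t).
\end{equation}
Third, an odd member with $b_{ss}\ne0$ generates $osp(1|2)$ together with
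$f_s$. We may replace it by the even vector $[e_s,e_s]$, which has root
$2\beta_s$ and coroot proportional to $H_s$. We call this \emph{squaring}.

\begin{lemma}\label{free}
Let $B$ be a symmetric matrix of size $r$, and suppose that
$\operatorname{Re}(c\,b_{st})>0$ for some $c\in\C$ and all $s,t$. Then $\n(B)$
contains a free Lie algebra on $r$ even root vectors of height at most $2$.
\end{lemma}

\begin{proof}
Squaring the odd generators replaces $b_{st}$ by $2^{p(s)+p(t)}b_{st}$, after
rescaling rows. By Lemma~\ref{quot}, it is enough to prove that $\n(B)$ is free
when all vertices are even. By \cite[Proposition~9.11]{K2}, for any symmetric
complex matrix the ideal $R$ is generated in non-simple degrees $\beta$ with
$(\beta,\beta)=2(\rho,\beta)$. Here $(\alpha_s,\alpha_t)=b_{st}$ and
$2(\rho,\alpha_s)=b_{ss}$. If $\beta=\alpha_{s_1}+\dots+\alpha_{s_k}$ with
$k\ge2$, then
$(\beta,\beta)-2(\rho,\beta)=2\sum_{a<b}b_{s_as_b}\ne0$. Hence $R=0$.
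\end{proof}

A $2\times2$ matrix with $b_{12}b_{21}\ne0$ will be called \emph{long} if
either vertex $1$ is even and $b_{11}=0$, or $b_{11}\ne0$ and
\[
-2b_{12}/b_{11}\notin\{1,\dots,14\}\cap2^{p(1)}\Z.
\]

\begin{lemma}\label{long}
If $B$ is long, then $\n(B)$ contains a free Lie algebra on two even root
vectors of height at most $32$.
\end{lemma}

\begin{proof}
Rescale $B$ so that it is symmetric with $b_{12}=1$. The elements $X_1,Y_1$
generate a Heisenberg algebra, $sl(2)$ or $osp(1|2)$, for which $X_2$ is a
lowest weight vector. The condition on $B$ implies that
$(\ad X_1)^{15}X_2\ne0$. So, as in \cite[Lemma~3.3]{HS}, the vectors
$\beta_k=\alpha_2+3k\alpha_1$, $0\le k\le5$, are roots and their differences
are not. The non-degenerate invariant form shows that any two of them form a
system whose matrix is their Gram matrix.

The form $Q=\operatorname{Re}(\cdot,\cdot)$ on the real span of
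$\alpha_1,\alpha_2$ is non-zero. We claim that for some consecutive
$\beta=\beta_k$, $\beta'=\beta_{k+1}$, the numbers $Q(\beta,\beta)$,
$Q(\beta,\beta')$, $Q(\beta',\beta')$ are all positive or all negative. If $Q$
is definite, this holds because $\beta_0,\beta_1,\beta_2$ lie in an open
half-plane, so that two consecutive ones make an acute angle.

Otherwise the $Q$-isotropic vectors lie on at most two lines. Hence one of the
five closed segments $[\beta_k,\beta_{k+1}]$ contains none of them. Say
$Q(v,v)>0$ on this segment. We have
$Q(\beta,\beta')^2\ge Q(\beta,\beta)Q(\beta',\beta')$, so a negative value of
$Q(\beta,\beta')$ would give a point $v$ of the segment with $Q(v,v)\le0$.
This proves the claim. Since $\beta,\beta'$ have height at most $16$,
Lemmas~\ref{quot} and~\ref{free} finish the proof.
\end{proof}

\section{Odd reflections and wild matrices}

Let $k$ be an isotropic vertex which meets no one-way arrow. The \emph{odd
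reflection} at $k$ replaces $\alpha_k$ by $-\alpha_k$, replaces $\alpha_i$ by
$\alpha_i+\alpha_k$ when $i$ is adjacent to $k$, and fixes the other simple
roots. We recall the following from \cite[\S4]{HS}. The result is a new Cartan
matrix $A'$ of the same superalgebra, with the same positive even roots. The
reflection at $k$ is defined for $A'$ and leads back to $A$. If $A$ is
indecomposable and elemental, then so is $A'$.

\begin{definition}\label{wild}
The matrix $A$ is \emph{wild} if there is a sequence $A=A_0,\dots,A_r$ such
that $A_r$ is long, and each $A_{k+1}$ is either the matrix of a system in
$\g(A_k)$ or an odd reflection of $A_k$. Otherwise $A$ is \emph{mild}.
\end{definition}

Thus mildness passes to matrices of systems and to odd reflections. We use
this constantly.

\begin{lemma}\label{wildfree}
If $A$ is wild, then $\n(A)$ contains a free Lie algebra on two even root
vectors. If $N\ge2$ bounds both $r$ and the heights of the roots in the systems
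used, then these vectors can be chosen of height at most $32N^N$.
\end{lemma}

\begin{proof}
Start with Lemma~\ref{long} and go backwards along the sequence. For a system,
lift the two free generators by Lemma~\ref{quot}; the lifts again generate a
free Lie algebra. For an odd reflection, keep the same vectors. Each step
multiplies heights by at most $N$.
\end{proof}

A free Lie algebra on $M\ge2$ root vectors of height at most $H$ gives, by
Witt's formula,
\begin{equation}\label{rate}
\liminf_{m\to\infty}\gamma(m)^{1/m}\ge M^{1/H}.
\end{equation}
In particular, wild matrices have exponential growth.

The next lemma extends a construction in \cite[Lemma~3.6]{HS}.

\begin{lemma}\label{copies}
Let $i\to j$ be one-way, and put $e_r=(\ad X_i)^rX_j$. Then $e_0,e_1$ and the
$X_k$, $k\ne i,j$, form a system, in which both $e_0$ and $e_1$ have coroot
$h_j$. If $i$ is even and $2a_{ij}+a_{ii}\ne0$, we may add $e_2$, again with
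coroot $h_j$.
\end{lemma}

\begin{proof}
Put $f_r=(\ad Y_i)^rY_j$. Both $Y_j$ and $h_j$ commute with $X_i$, so
$[e_r,f_0]=0$ for $r\ge1$. Since $h_j$ also commutes with $Y_i$, induction on
$l$ shows that $[e_r,f_l]\in\C h_j$ and
$[e_r,f_{l+1}]=\pm[[Y_i,e_r],f_l]$. By weights, $[e_r,f_l]=0$ for $r\ne l$.
Finally, $[Y_i,e_1]=\pm a_{ij}e_0$, and for even $i$ we have
$[Y_i,e_2]=-(2a_{ij}+a_{ii})e_1$.
\end{proof}

\begin{lemma}\label{rules}
A mild matrix has the following properties.
\begin{enumerate}
\item[(M1)] If $i\leftrightarrow j$, then either $i$ is isotropic, or
$a_{ii}=2$ and $a_{ij}\in2^{p(i)}\Z_{<0}$.
\item[(M2)] If $a_{ii}=2$ and $j\to i$, then $i\to j$.
\item[(M3)] If all diagonal entries equal $2$, then the matrix is a generalized
Cartan matrix whose components have finite or affine type.
\end{enumerate}
\end{lemma}

\begin{proof}
If (M1) fails, the submatrix on $i,j$ is long. If (M2) fails,
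Lemma~\ref{copies} gives the system $X_i,[X_j,X_i]$. All entries of its matrix
equal $2$, so it is long.

For (M3), the first assertion follows from (M1) and (M2). Squaring conjugates
the matrix by a positive diagonal matrix and preserves its type. So suppose
that $A$ is even, indecomposable and of indefinite type. There is
$h=\sum v_ih_i$ with all $v_i>0$ and all $\alpha_j(h)<0$, and there are
infinitely many positive real roots \cite[Theorem~4.3, Proposition~4.9]{K2}.
Hence for some $i$ there is a positive real root $\beta$ with
$\beta(h_i)\le-15$. For this $i$, choose $\beta$ of least height.

Suppose that $\eta=\beta-\alpha_i$ is a root. It is positive, and by minimality
it is imaginary. Now $\beta$ is a convex combination of $\eta$ and $r_i\eta$,
whose Weyl group orbits consist of positive roots \cite[Proposition~5.2]{K2}.
So every conjugate of $\beta$ is positive, which is false for a real root.
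Therefore $\alpha_i,\beta$ form a system. By (M2) both off-diagonal entries of
its matrix are non-zero, so this matrix is long.
\end{proof}

\section{Regular case}

One calls $\g(A)$ \emph{regular Kac--Moody} if $A$ and all matrices obtained
from it by sequences of odd reflections are generalized Cartan matrices. We
need the main theorem of \cite{H1}, combined with \cite{L}; see also \cite{H2}.

\begin{theorem}[Hoyt]\label{hoyt}
Let $A$ be indecomposable with an isotropic vertex, and let $\g(A)$ be regular
Kac--Moody. Then $\g(A)$ is symmetrizable and finite-dimensional or affine, or
it is one of $q(n)^{(2)}$, $S(1,2,a)$ with $a\notin\Z$, and
$Q^\pm(m_1,m_2,m_3)$, where $m_1,m_2,m_3$ are negative integers, not all
equal to $-1$.
\end{theorem}

\begin{proposition}\label{regular}
If $A$ is indecomposable, elemental and mild, and $\g(A)$ is regular
Kac--Moody, then $A$ is tame.
\end{proposition}

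\begin{proof}
If there is no isotropic vertex, then $A$ has finite or affine type by (M3),
and $\g(A)$ belongs to (T1) by \cite{K1,K2}. Otherwise we only have to exclude
$Q^\pm(m_1,m_2,m_3)$. After odd reflections, its diagram consists of three
pairwise adjacent isotropic vertices. The three roots $\alpha_i+\alpha_j$ form
a system with matrix
\[
\begin{pmatrix}2&m_1&m_1\\m_2&2&m_2\\m_3&m_3&2\end{pmatrix}
\]
(see \cite{H2}, or use \eqref{coroot}). Its row sums are non-positive and not
all zero. So it has indefinite type, contrary to (M3).
\end{proof}

\section{Non-regular elemental case}

By a \emph{pure cycle} we mean a matrix of size $n\ge3$ whose only non-zero
entries are $a_{12},a_{23},\dots,a_{n1}$, up to renumbering. The parities are
arbitrary.

\begin{lemma}\label{cycle}
A pure cycle is wild.
\end{lemma}

\begin{proof}
By Lemma~\ref{copies}, replacing $X_1,X_2$ by $[X_1,X_2]$ shortens the cycle by
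one. So we may take $n=3$. If some vertex is even, number it $3$. If none is,
then $[X_1,X_2]$ is even. In both cases one more step gives a cycle of length
two containing an even vertex with zero diagonal entry. This violates (M1).
\end{proof}

\begin{lemma}\label{twins}
In a mild matrix, let $j_1,\dots,j_r$ be pairwise non-adjacent isotropic
vertices, $r\ge2$. Suppose that $j_s\to k$ for all $s$, and that $k\to j_1$.
Then $r=2$. Moreover, either $k$ is isotropic and $a_{kj_2}=-a_{kj_1}$, or $k$
is white and $a_{kj_1}=a_{kj_2}=-1$.
\end{lemma}

\begin{proof}
Normalize $a_{j_sk}=1$, and put $x=a_{kj_1}$, $y=a_{kj_2}$. The vector
$u=[X_{j_1},X_k]$ has coroot $xh_{j_1}+h_k$. The system $u,X_{j_2}$ has matrix
\[
\begin{pmatrix}2x+a_{kk}&y\\1&0\end{pmatrix}.
\]
If $2x+a_{kk}\ne0$, then (M1) and (M2) give $2y/(2x+a_{kk})\in\Z_{<0}$.

Suppose that $a_{kk}=0$, so that $k$ is isotropic by (M1). Then $y/x$ is a
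negative integer. By symmetry so is $x/y$, and hence $y=-x$. Three non-zero
numbers cannot be pairwise opposite, so $r=2$.

Suppose that $a_{kk}=2$. Then $x,y\in\Z_{<0}$. If $x\le-2$, then $y/(x+1)>0$,
which is impossible. So $x=-1$, and $k$ is even. By symmetry, $a_{kj_s}=-1$ for
all $s$. If $r\ge3$, then in the system $u,X_{j_2},X_{j_3}$ the vertex $u$ is
isotropic and both other entries of its row equal $-1$. This contradicts the
first case.
\end{proof}

\begin{lemma}\label{triple}
In a mild matrix, let $i\to j$ be one-way and let $j\leftrightarrow k$. Then
$j$ is isotropic, $i$ is white, $a_{ij}=-1$, and one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is white, $a_{kj}=-1$, and $k$ is not adjacent to $i$;
\item[(b)] $k$ is isotropic and $a_{ki}=-2a_{kj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M2) and (M1), $j$ is isotropic. Use the vectors $e_r$ of
Lemma~\ref{copies}. If $i$ is even, they are pairwise non-adjacent isotropic
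vertices, and each has an arrow to $k$. Lemma~\ref{twins} allows only two of
them, so $2a_{ij}+a_{ii}=0$. Thus $i$ is white and $a_{ij}=-1$. Row $k$ has
entries $a_{kj}$ and $a_{kj}+a_{ki}$ at $e_0$ and $e_1$. So Lemma~\ref{twins}
and (M2) give (a) or (b).

If $i$ is odd, then in the system $e_0,e_1,X_k$ the vertex $e_1$ is even with
zero diagonal entry. By (M1), the arrow $e_1\to k$ is one-way. Since
$k\leftrightarrow e_0$, the even case shows that $e_1$ is white, a
contradiction.
\end{proof}

\begin{proposition}\label{local}
Let $A$ be elemental and mild.
\begin{enumerate}
\item Every vertex lies on a directed cycle of length one or two.
\item Every vertex with $a_{ii}=0$ is isotropic.
\item Every one-way arrow $i\to j$ goes from a white vertex to an isotropic
vertex, and has $a_{ij}=-1$. Every $k$ with $j\to k$ satisfies {\rm(a)} or
{\rm(b)} of Lemma~\ref{triple}.
\item If $a_{ii}=2$, then $a_{ij}\in2^{p(i)}\Z_{\le0}$ for $j\ne i$.
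\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the set of vertices on directed cycles of length at most two. From
any vertex one can reach a directed cycle, and a shortest such cycle has no
additional arrows between its vertices. By Lemma~\ref{cycle}, its length is at
most two. So if $Z\ne I$, there is an arrow $i\to j$ with $i\notin Z$ and
$j\in Z$. It is one-way, so $a_{jj}=0$ by (M2), and hence
$j\leftrightarrow k$ for some $k$. Lemma~\ref{triple} gives $a_{ii}=2$, contrary
to $i\notin Z$. This proves (1). The rest follows from (1), (M1), (M2) and
Lemma~\ref{triple}.
\end{proof}

\begin{lemma}\label{affine}
In an elemental mild matrix, let $i,u$ be white vertices with
$a_{iu}=a_{ui}=-2$. Then no other vertex is adjacent to $i$ or $u$.
\end{lemma}

\begin{proof}
Suppose that $l$ is adjacent to one of them. Then $a_{il}$ and $a_{ul}$ are
non-positive integers, not both zero. Put $\delta=\alpha_i+\alpha_u$. The real
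roots $\alpha_i+15\delta$ and $\alpha_u+15\delta$ have coroots
$h_i+15(h_i+h_u)$ and $h_u+15(h_i+h_u)$, on which $\alpha_l$ is at most $-15$.
Each of these roots forms a system with the $X_k$, $k\ne i,u$.

If row $l$ does not vanish on $\{i,u\}$, then one of the two roots is non-zero
on $h_l$, and we obtain a long matrix. Otherwise $a_{ll}=0$ by (M2), and
$l\leftrightarrow k$ for some $k\ne i,u$. Then the one-way arrow from
$\alpha_i+15\delta$ to $l$ contradicts Lemma~\ref{triple}.
\end{proof}

A \emph{bouquet} consists of a white vertex $i$, its \emph{centre}, and one or
more \emph{petals}. Each petal contains an isotropic vertex $j$ with
$a_{ij}=-1$ and $a_{ji}=0$. A \emph{finite} petal has one more vertex $k$,
which is white, with $a_{kj}=-1$ and $a_{jk}=1$. An \emph{affine} petal has two
more vertices $k,l$, both white, with $a_{kj}=a_{lj}=-1$, $a_{jk}=1$ and
$a_{jl}=-1$. All other off-diagonal entries vanish. In Section~\ref{descr} we
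check that bouquets are the Cartan matrices of the superalgebras $\fd_{r,s}$.

\begin{theorem}\label{singular}
Let $A$ be indecomposable, elemental and mild, with a one-way arrow $i\to j$.
Up to rescaling rows, $A$ is either a bouquet with centre $i$, or the matrix
\[
\begin{pmatrix}2&-1&-1\\0&0&1\\-2&1&0\end{pmatrix}
\]
of $S(1,2,0)$, in which the last two vertices are odd.
\end{theorem}

\begin{proof}
Let $K=\{k: j\to k\}$. This set is non-empty.

\emph{Case 1: some $k\in K$ satisfies {\rm(b)}.} Normalize $a_{jk}=a_{kj}=1$.
Then $a_{ki}=-2$, and $a_{ik}\le-1$. The root $u=\alpha_j+\alpha_k$ is white,
with coroot $h_j+h_k$. In the system $\alpha_i,u$ we have $a_{ui}=-2$ and
$a_{iu}=a_{ik}-1$. By (M3), $a_{ik}=-1$. So $i,j,k$ give the displayed matrix,
and $a_{iu}=a_{ui}=-2$.

Suppose that a fourth vertex $l$ is adjacent to one of $i,j,k$. If $a_{ll}=2$,
then $a_{li},a_{lj},a_{lk}$ are non-positive and not all zero. The system
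$\alpha_i,u,\alpha_l$ then contradicts Lemma~\ref{affine}. If $l$ is isotropic
and $j\to l$, then $\alpha_j+\alpha_l$ is white and adjacent to $\alpha_i$.
The system $\alpha_i,u,\alpha_j+\alpha_l$ gives the same contradiction.

It remains to consider an isotropic $l$ which is not adjacent to $j$. Take the
system obtained from the simple roots by replacing $\alpha_j,\alpha_k$ with
$u$. There $l$ is adjacent to $i$ or $u$, and it still lies on a cycle of
length two. So Lemma~\ref{affine}, applied to the core of this system, gives a
contradiction. Therefore $I=\{i,j,k\}$.

\emph{Case 2: every $k\in K$ satisfies {\rm(a)}.} For $k\in K$, the vectors
$[X_j,X_k]$ and $[X_i,X_j]$ form a system with coroots $a_{jk}h_k-h_j$ and
$h_j$. By \eqref{coroot}, their bracket has
\[
\text{root }\ w_k=\alpha_i+2\alpha_j+\alpha_k
\qquad\text{and coroot }\ \frac{2}{a_{jk}}h_j-h_k .
\]
This root is white. Neither $w_k-\alpha_i$ nor $w_k-\alpha_k$ is a root, since
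$[X_j,X_j]=0$. Hence replacing $\alpha_j$ by $w_k$ gives a system, with new
entries
\begin{equation}\label{w}
a_{w_kl}=\frac{2a_{jl}}{a_{jk}}-a_{kl},\qquad
a_{lw_k}=a_{li}+2a_{lj}+a_{lk}\qquad(l\ne j).
\end{equation}
Its matrix is elemental: a row of $A$ whose only non-zero entry is in column
$j$ acquires a non-zero entry in column $w_k$. So Proposition~\ref{local}
applies to it.

Let $l\notin K\cup\{i,j\}$. Then $a_{w_kl}=-a_{kl}$, and both $a_{w_kl}$ and
$a_{kl}$ are non-positive. So both vanish. By (M2), $a_{lk}=a_{lw_k}=0$, whence
$a_{li}=-2a_{lj}$. If $a_{lj}\ne0$, then $l\to j$ is one-way. In that case $l$
is white, $a_{lj}=-1$ and $a_{li}=2$, which is impossible. Thus $l$ is not
adjacent to $K\cup\{j\}$, and $a_{li}=0$.

Now let $k,l\in K$ be distinct. The roots $w_k,\alpha_l,\alpha_k,w_l$ form a
system of white vertices, with $a_{lw_k}=a_{lk}-2$ and $a_{kw_l}=a_{kl}-2$. If
$k$ and $l$ were adjacent, its diagram would be connected and would have two
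different edges carrying an entry at most $-3$. No diagram of finite or affine
type has this property. So they are not adjacent. Put $x=a_{jl}/a_{jk}$. Then
$a_{lw_k}=-2$ and $a_{w_kl}=2x$, so (M3) gives $2x\in\{-1,-2\}$. By symmetry,
$2/x\in\{-1,-2\}$. Hence $x=-1$, and consequently $|K|\le2$.

We have shown that $K\cup\{j\}$ is a petal, attached to the remaining vertices
only by the arrow $i\to j$. We have also shown that every other neighbour $l$
of $i$ is the target of a one-way arrow $i\to l$. The same argument applies to
each of these arrows; Case~1 cannot arise for them, because it forces $|I|=3$.
Since $A$ is indecomposable, it is a bouquet.
\end{proof}

\begin{theorem}\label{mildtame}
An indecomposable elemental mild matrix is tame.
\end{theorem}

\begin{proof}
By Proposition~\ref{local}, such a matrix is a generalized Cartan matrix unless
it has a one-way arrow. The three hypotheses are preserved by odd reflections.
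So either Proposition~\ref{regular} applies, or a sequence of odd reflections,
possibly empty, leads to a matrix of Theorem~\ref{singular}.
\end{proof}

\section{Description of the tame superalgebras}\label{descr}

Let $\fl=psl(2|2)$ and
$\widehat\fl=\fl\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$. It is shown in
\cite[\S9]{HS} that the bouquets with a single petal define
$sl(2)\ltimes\fl$ and $sl(2)\ltimes\widehat\fl$. In both cases $sl(2)$ is
spanned by $X_i,Y_i,h_i$, where $i$ is the centre. The generators of the petal
lie in the second factor.

\begin{lemma}
The bouquet with $r$ finite and $s$ affine petals defines the superalgebra
$\fd_{r,s}$.
\end{lemma}

\begin{proof}
Take the generators of the centre in $sl(2)$, and those of each petal in the
corresponding summand. Let $\h$ be the sum of $\C h_i$ and the Cartan
subalgebras of the summands. Its dimension is $1+2r+4s$, as required. The
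Chevalley relations hold because different summands commute, and these
elements generate $\fd_{r,s}$.

An ideal meeting $\h$ trivially is a sum of its intersections with root spaces.
It contains neither $X_i$ nor $Y_i$. Every other root space lies in a single
summand, and the ideal meets this summand trivially by the case $r+s=1$. So the
ideal is zero.
\end{proof}

An \emph{affine piece} of a tame matrix means all of $I$ in the
infinite-dimensional cases of (T1) and (T2), and an affine petal in case (T3).
We shall use the following properties. They are read off from the realizations
by loop superalgebras and vector fields in \cite{K1,L} and \cite[\S9]{HS}.
\begin{enumerate}
\item[(P1)] The dimensions $\dim\g_m$ are bounded. Indeed, each
infinite-dimensional superalgebra in (T1) and (T2), and each summand
$\widehat\fl$, has bounded root multiplicities and finitely many roots modulo a
positive imaginary root.
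\item[(P2)] An affine piece $P$ is strongly connected as a directed graph. The
ideal $\mathfrak a_P$ generated by $X_v,Y_v$, $v\in P$, meets $\h$ in the span of
these $h_v$, and contains no other $X_v$. Modulo all the $\mathfrak a_P$, the
superalgebra is finite-dimensional.
\item[(P3)] There is a homomorphism from the derived affine algebra
$\widehat{sl}(2)$ to $\mathfrak a_P$ which sends the positive and negative
Chevalley generators to non-zero positive and negative root vectors.
\end{enumerate}
For (P3) in a twisted loop superalgebra, take a root subalgebra $sl(2)$ in the
even part of the fixed subalgebra, and tensor it with $\C[t^N,t^{-N}]$ for a
suitable $N$. In $S(1,2,a)$, use the currents of the $sl(2)$ which acts on the
two odd variables.

\section{Non-elemental case}\label{nonel}

We write $S(V)$ for the symmetric algebra of a superspace $V$. If $V$ is graded
in non-negative degrees, let $\gamma_V(m)$ be the dimension of its part of
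degree at most $m$. The \emph{type} of $V$ is that of $\gamma_V$. Types are
ordered lexicographically.

Suppose that row $j$ of $A$ is zero. Let $A'$ be obtained by deleting the
vertex $j$, and put $\mathfrak k=\h+\g(A')$. By \cite[Lemma~10.1]{HS}, whose
proof does not use indecomposability,
\begin{equation}\label{heis}
\g(A)=V^-\oplus\mathfrak k\oplus V^+ .
\end{equation}
Here $V^+$ is the irreducible $\mathfrak k$-module with lowest weight
$\alpha_j$, and $V^-$ is its graded dual. Both are abelian, $h_j$ is central,
and the bracket of $V^+$ with $V^-$ is the natural pairing times $h_j$.

\begin{lemma}\label{fock}
Let $L$ and $L'$ be the irreducible modules with lowest weight $\Lambda$ over
$\g(A)$ and $\mathfrak k$. As graded superspaces, $L\cong L'$ if
$\Lambda(h_j)=0$, and $L\cong S(V^+)\otimes L'$ otherwise.
\end{lemma}

\begin{proof}
If $\Lambda(h_j)=0$, let $V^\pm$ act on $L'$ by zero. Otherwise induce $L'$ from
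$\mathfrak k\oplus V^-$. On the resulting module $S(V^+)\otimes L'$, the space
$V^-$ acts by contractions in the first factor, multiplied by
$\pm\Lambda(h_j)$. So every non-zero submodule meets $1\otimes L'$, and the
module is irreducible.
\end{proof}

Let $C$ be the vertex set of the core $A_C$. There is no arrow from $I-C$ to
$C$, and no directed cycle in $I-C$. Order $I-C$ so that its arrows point
forward, and add these vertices to the core in this order. Each has a zero row
at the moment when it is added. From \eqref{heis} and repeated use of
Lemma~\ref{fock} we obtain isomorphisms of superspaces graded by the root
lattice:
\begin{equation}\label{tower}
\n(A)\cong\n(A_C)\oplus\bigoplus_{j\notin C}V_j,\qquad
V_j\cong\C X_j\otimes M_j\otimes\bigotimes_{i\notin C,\ i\to j}S(V_i).
\end{equation}
Here $M_j$ is the irreducible $\g(A_C)$-module with lowest weight $\alpha_j$,
regraded so that its lowest weight vector is even and has degree zero.

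Part (3) of the next lemma is a two-sided form of estimates of Petrogradsky
\cite{P}. The subexponential growth of enveloping algebras goes back to
Smith \cite{S}.

\begin{lemma}\label{calculus}
Let $V$ and $W$ have types $(q,d)$ and $(q',d')$.
\begin{enumerate}
\item $V\oplus W$ has the larger type. So does $V\otimes W$, unless $q=q'=0$,
when it has type $(0,d+d')$.
\item If $V$ is positively graded and finite-dimensional, then $S(V)$ has type
$(0,\dim V_{\bar0})$.
\item If $V$ is positively graded and infinite-dimensional, then $S(V)$ has type
$(q+1,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is clear. Part (1) follows from
$\gamma_V(m/2)\gamma_W(m/2)\le\gamma_{V\otimes W}(m)\le\gamma_V(m)\gamma_W(m)$.
For (3), products of distinct basis vectors give
\begin{equation}\label{binom}
\gamma_{S(V)}(m)\ge\binom{\gamma_V(k)}{\lfloor m/k\rfloor}.
\end{equation}

Let $q=0$, so that $d\ge1$. Choose $k\asymp m^{1/(d+1)}$ with
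$\gamma_V(k)\ge2m/k$. Then \eqref{binom} gives the lower bound. The Hilbert
series of $V$ at $e^{-z}$ satisfies $H_V(z)\le c_0z^{-d}$ for all $z>0$.
Therefore
\[
\ln\gamma_{S(V)}(m)\le zm+\sum_{r\ge1}\frac{H_V(rz)}r\le zm+c_0\zeta(d+1)z^{-d}.
\]
Taking $z=m^{-1/(d+1)}$ gives the upper bound.

Let $q\ge1$. Put $\psi=(\ln^{(q)}m)^{-1/d}$ and $\kappa=\psi^{-1}\ln m$.
Substitution in the definition of type shows that there are constants
$c_1,c_2,c_3>0$ such that, for large $m$,
\[
\gamma_V(c_1\kappa)\le\sqrt m,\qquad \gamma_V(c_2\kappa)\ge m^2,\qquad
\ln\gamma_V(k)\le c_3k\psi\quad(k\ge c_1\kappa).
\]
By \eqref{binom},
$\ln\gamma_{S(V)}(m)\ge\lfloor m/(c_2\kappa)\rfloor\ln m\asymp m\psi$.

For the upper bound, split a monomial of degree at most $m$ into its factors of
degree at most $c_1\kappa$ and the remaining factors. There are at most
$(m+1)^{\sqrt m}$ choices for the first part. The degrees in the second part
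form one of $e^{O(\sqrt m)}$ partitions, and each partition allows at most
$e^{c_3m\psi}$ choices. Hence $\ln\gamma_{S(V)}(m)=O(m\psi)$.
\end{proof}

\begin{lemma}\label{modules}
Suppose that all components of $A_C$ are tame. If $a_{vj}=0$ for every vertex
$v$ in an affine piece, then $M_j$ has type $(0,d)$, where the integer $d$ is its
Gelfand--Kirillov dimension. Otherwise $M_j$ has type $(1,1)$.
\end{lemma}

\begin{proof}
We may pass to the dual module $M$, with highest weight $-\alpha_j$. In the
first case all $\mathfrak a_P$ act trivially, by (P2). Then $M$ is a cyclic
graded module over a finite-dimensional negatively graded Lie superalgebra. Its
associated graded module is finitely generated over a polynomial ring, and the
Hilbert--Serre theorem gives the assertion.

In the second case, (P1), the Poincar\'e--Birkhoff--Witt theorem and
Lemma~\ref{calculus} give $\ln\gamma_M(m)=O(\sqrt m)$. Let $P$ be an affine piece
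containing a vertex $v$ with $a_{vj}\ne0$. No non-zero positive root vector of
$\mathfrak a_P$ annihilates $M$. Indeed, the ideal generated by such a vector
contains some $X_{v'}$ with $v'\in P$, and then contains $h_v$, since $P$ is
strongly connected.

So the algebra $\widehat{sl}(2)$ of (P3) acts non-trivially, and $M$ has a
non-zero weight for it. A weight vector of this weight generates a graded
submodule, which has a simple graded quotient. That quotient is a highest weight
module with highest weight $\mu\ne0$. Let $v_\mu$ be its highest weight vector.

If $\mu$ is dominant integral, then the level is positive, and the commuting
elements $h\otimes t^{-k}$, $k\ge1$, act freely on $v_\mu$. Otherwise we argue as
in \cite[Theorem~10.5]{HS}. Put $f_k=f\otimes t^{-k}$ for $k\ge0$. After
interchanging the two simple roots if necessary, $f_0^Nv_\mu\ne0$ for all $N$.
If $\Phi(f_0,\dots,f_k)v_\mu=0$ with $k\ge1$, then applying $h\otimes t^k$ gives
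$f_0(\partial\Phi/\partial f_k)v_\mu=0$. A non-zero relation would thus lead to a
non-zero relation in $f_0$ alone, which is impossible. So the $f_k$ act freely
on $v_\mu$.

In both cases the $k$-th variable has principal degree $O(k)$ in absolute value.
Counting partitions gives $\ln\gamma_M(m)\ge c\sqrt m$ for some $c>0$ and all
large $m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{types}]
If a component of the core is not tame, it is wild by Theorem~\ref{mildtame}.
Lemma~\ref{wildfree} and \eqref{rate} then give Theorem~\ref{main}(b).

Suppose that all components are tame. By (P1), $\n(A_C)$ is zero or has type
$(0,0)$ or $(0,1)$. Formula \eqref{tower}, with Lemmas~\ref{calculus}
and~\ref{modules}, determines the types of the $V_j$ one after another. The type
of $\n(A)$ is the largest of all these types. In particular, the growth is
subexponential. The brackets of length at most $r$ in two fixed elements of
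$\g(A)$ lie in degrees of absolute value $O(r)$. So two elements cannot generate
a free Lie algebra.

Finally, $sl(2)$ has type $(0,0)$. For $d\ge1$, take a core of $d$ pairwise
non-adjacent white vertices. Add a path $j_0\to j_1\to\dots\to j_q$ of vertices
with zero diagonal entries. Put $a_{vj_0}=1$ for each $v$ in the core, and let
all other new entries vanish. Then $M_{j_0}$ is a tensor product of $d$
irreducible Verma modules of $sl(2)$. Hence $V_{j_r}$ has type $(r,d)$, and
$\g(A)$ has type $(q,d)$.
\end{proof}

The recursion also gives the criterion for finite growth; compare
\cite[Theorem~10.8]{HS}.

\begin{corollary}
The superalgebra $\g(A)$ has finite growth if and only if all components of the
core are tame, no arrow goes from an affine piece to $I-C$, and $V_i$ is
finite-dimensional for every $i\notin C$ whose row is non-zero.
\end{corollary}

\section{Uniform exponential growth}

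We now know that case (b) of Theorem~\ref{main} consists exactly of the wild
matrices. Put $\lambda(A)=\liminf\gamma(m)^{1/m}$. Passing to a principal
submatrix does not increase $\lambda(A)$. So it is enough to prove
Theorem~\ref{uniform} for \emph{minimal} wild matrices, all of whose proper
principal submatrices are mild. By Theorem~\ref{main}, these are indecomposable
and elemental.

\begin{lemma}\label{compact}
For every $n$ there is $\lambda_n>1$ such that $\lambda(A)\ge\lambda_n$ for all
elemental wild matrices of size $n$.
\end{lemma}

\begin{proof}
Fix the parity function, and let $E\subset\C^{n\times n}$ be the open set of
elemental matrices. By \eqref{rad}, an element of $F$ lies in $R$ precisely when
it and all its iterated images under the $\partial_i$ have zero linear part.
These are polynomial equations in the entries of $A$ and the coefficients of the
element. In particular, $\dim\g_m$ is the rank of a matrix depending polynomially
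on $A$. So the set
\[
T_c=\{A\in E:\ \dim\g_m\le c\text{ for all }m\ge1\}
\]
is Zariski closed in $E$.

Let $W_N\subset E$ consist of the matrices having a sequence as in
Definition~\ref{wild} in which the length, the sizes of the systems and the
heights of their roots are at most $N$. The existence of such a sequence is a
finite disjunction of conditions on finitely many complex unknowns, each given
by polynomial equations and inequations. By Chevalley's theorem, $W_N$ is
constructible.

By Theorem~\ref{mildtame} and (P1), the countably many sets $T_c$ and $W_N$
cover $E$. A countable constructible cover of a complex variety has a finite
subcover. This follows by Noetherian induction, because an irreducible complex
variety is not a countable union of proper closed subsets. No wild matrix lies
in any $T_c$, so a single $W_N$ contains all wild matrices in $E$. Now apply
Lemma~\ref{wildfree} and \eqref{rate}.
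\end{proof}

\begin{lemma}\label{cyclerate}
For a pure cycle of size $n\ge4$ we have $\lambda(A)\ge2^{(n-3)/(4n-6)}\ge2^{1/10}$.
\end{lemma}

\begin{proof}
Normalize the non-zero entries to $1$. For the path $1\to\dots\to n-1$, formula
\eqref{tower} reads $V_1=\C X_1$ and $V_{k+1}\cong\C X_{k+1}\otimes S(V_k)$.
Start with $X_2\otimes X_1\in V_2$. From a vector $e\in V_k$ already constructed,
$k\ge2$, form the two vectors $X_{k+1}\otimes e$ and $X_{k+1}\otimes(X_ke)$. We
obtain $2^{n-3}$ vectors $e_s\in V_{n-1}$ with the distinct roots
\[
\alpha_1+m_2\alpha_2+\dots+m_{n-2}\alpha_{n-2}+\alpha_{n-1},\qquad m_k\in\{1,2\}.
\]
By \eqref{heis} they form a system in which every coroot is $h_{n-1}$. We may add
$X_n$ to it. The only non-zero entries of the resulting matrix are
$b_{sn}=b_{ns}=1$. By \eqref{coroot}, the brackets $[X_n,e_s]$ then form a system
all of whose entries equal $2$. Their heights are at most $2n-3$. Apply
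Lemmas~\ref{quot} and~\ref{free}, and \eqref{rate}.
\end{proof}

To bound the size of the other minimal wild matrices, we recall what large tame
diagrams look like. Call a vertex \emph{standard} if it has exactly two
neighbours, and either it is even with row $(-1,2,-1)$, or it is odd with row
proportional to $(1,0,-1)$. A \emph{classical cycle} is a cycle of standard
vertices. A \emph{classical chain} is, up to rescaling rows, the Gram matrix of
\[
\beta_L,\quad\varepsilon_1-\varepsilon_2,\ \dots,\ \varepsilon_{r-1}-\varepsilon_r,\quad\beta_R .
\]
Here the $\varepsilon_k$ are orthogonal, $(\varepsilon_k,\varepsilon_k)=\pm1$, and
\[
\beta_L\in\{-\varepsilon_1,\,-2\varepsilon_1,\,-\varepsilon_1-\varepsilon_2\},\qquad
\beta_R\in\{\varepsilon_r,\,2\varepsilon_r,\,\varepsilon_{r-1}+\varepsilon_r\}.
\]
Either end vector may be omitted. Isotropic vectors are odd, $-\varepsilon_1$ and
$\varepsilon_r$ may have either parity, and all other vectors are even. The lists
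of bases in \cite{L,FSS,Y}, together with the diagrams of $q(n)^{(2)}$ in
\cite[\S8]{HS}, show the following: a matrix of size at least $11$ without
one-way arrows is tame if and only if it is a classical chain or a classical
cycle.

\begin{lemma}\label{size}
A minimal wild matrix of size $n\ge60$ is a pure cycle.
\end{lemma}

\begin{proof}
Suppose that $A$ is not a pure cycle. Then it contains no pure cycle, by
minimality and Lemma~\ref{cycle}. The proof of Proposition~\ref{local}(1) uses only
this fact and the mildness of subdiagrams with at most three vertices. So every
vertex lies on a directed cycle of length at most two.

First suppose that there is a one-way arrow $i\to j$. Let $J$ be a connected set
containing $i,j$, with $4\le|J|\le10$. Adding at most one neighbour for each
vertex of $J$ gives a connected elemental proper subdiagram. By
Theorem~\ref{singular}, this is a bouquet with centre $i$. It follows that every
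vertex of $A$ is at distance at most two from $i$. Hence any three vertices lie
in such a set $J$. Given connectedness and the absence of zero rows, the
conditions defining a bouquet with centre $i$ involve at most three other
vertices at a time. So $A$ is a bouquet, a contradiction.

Now suppose that there are no one-way arrows. Every connected proper subdiagram
with at least $11$ vertices is tame, and hence classical. In particular, each
vertex of $A$ has at most three neighbours. Choose $v$ such that $A-v$ is
connected. This diagram contains at least $n-7\ge53$ consecutive standard
vertices, and at most three of them are adjacent to $v$. So there are thirteen
consecutive vertices $z_{-6},\dots,z_6$ which are standard in $A$.

If $A-z_0$ is connected, it is a classical chain with ends $z_{-1}$ and $z_1$. The
rows near these ends show that both end vectors are omitted. Then all vertices of
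$A$ are standard, and $A$ is a classical cycle.

Otherwise $A-z_0$ has two components $J_-\ni z_{-1}$ and $J_+\ni z_1$. The proper
subdiagrams $J_-\cup\{z_0,\dots,z_5\}$ and $\{z_{-5},\dots,z_0\}\cup J_+$ are
classical chains. The first has no end vector at $z_5$, and the second has none
at $z_{-5}$. On the overlap, the signs $(\varepsilon_k,\varepsilon_k)$ are
determined by the parities, up to one common sign. So the two descriptions fit
together, and $A$ is a classical chain. In either case $A$ is tame, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
By Lemmas~\ref{compact}, \ref{cyclerate} and~\ref{size}, every minimal wild matrix
satisfies
\[
\lambda(A)\ge\min\{2^{1/10},\lambda_1,\dots,\lambda_{59}\}>1.
\]
Any $\lambda$ strictly between $1$ and this minimum has the required property.
\end{proof}

\end{document}
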